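\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\e}{\epsilon}
\newcommand{\RHP}{\mathrm{RHP}}
\newcommand{\Pfour}{\mathrm P_{\mathrm{IV}}}
\newcommand{\Psix}{\mathrm P_{\mathrm{VI}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
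\DeclareMathOperator{\im}{Im}

\title[The $q$-Painlev\'e IV hierarchy and its continuum limit]{On the Riemann-Hilbert problem for the $q$-Painlev\'e IV hierarchy and its continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We establish the Riemann-Hilbert correspondence for the $q\Pfour$ hierarchy in every even order and determine its monodromy manifold explicitly. We then prove that, as $q\to1$, the monodromy map converges to that of the corresponding Noumi-Yamada system, which in order two is $\Pfour$. Consequently, $q$-transcendents converge to a given solution of the differential equation, on both sides of its poles, exactly when their monodromy data converge.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study linear $q$-difference systems
\begin{equation}\label{eq:0}
Y(qz)=A(z)Y(z),\qquad 0<|q|<1,
\end{equation}
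where $A$ is a $2\times2$ matrix polynomial of odd degree $n$ with a reflection symmetry. Their isomonodromic deformation is a nonlinear system of order $n-1$. For $n=3$ it is the equation $q\Pfour$ of Kajiwara, Noumi and Yamada \cite{KNY1}, and larger $n$ give its hierarchy \cite{KNY2}.

For $n=3$, Joshi and Roffelsen \cite{JR} solved the associated Riemann-Hilbert problem (RHP) and matched the transcendents with points of an explicit surface. They ended by asking whether this description yields results in the limit $q\to1$, where $q\Pfour$ formally becomes $\Pfour$. We extend their theorems to every odd $n$, and answer their question for all these $n$.

The limit is singular. The $2n$ zeros of $\det A$ collapse onto $z=\pm1$, and the monodromy coordinates in general have no limit until they are renormalised. Moreover, although \eqref{eq:0} is Fuchsian, the linear problem of $\Pfour$ has an irregular singular point, so Stokes data must emerge from a connection matrix.

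\subsection{Main Results}
Our results hold for non-resonant parameters and every odd $n\ge3$.

Theorem \ref{thm:rh} shows that among any $n$ consecutive RHPs at least one is solvable, that $n$ is optimal, and that connection matrices classify the transcendents. Theorem \ref{thm:moduli} identifies the monodromy manifold with a member of an explicit pencil of hypersurfaces in $(\PP^1)^n$, with the base locus removed. For $n=3$ this corrects the third main theorem of \cite{JR}, see Remark \ref{rem:base}.

Theorem \ref{thm:limit} is the principal result. After multiplication by one explicit exponential, the monodromy coordinates converge as $q\to1$. The limit consists of the central connection coefficients of the linear problem for the Noumi-Yamada system of type $A^{(1)}_{n-1}$. Theorem \ref{thm:conv} deduces a necessary and sufficient condition for the convergence of transcendents. These two theorems are, to our knowledge, new already for $n=3$.

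\subsection{Outline of the paper}
The theorems are stated in Section \ref{s:res}. Section \ref{s:fuchs} treats the direct and inverse monodromy problems. Theorem \ref{thm:rh} is proved in Section \ref{s:iso}, Theorem \ref{thm:moduli} in Section \ref{s:mod}, and Theorems \ref{thm:limit} and \ref{thm:conv} in Section \ref{s:lim}. Section \ref{s:con} is a conclusion, and the appendix contains the theta function asymptotics.

\subsection{Background}
The linear theory of \eqref{eq:0} is due to Carmichael \cite{Car} and Birkhoff \cite{Bir}, and the Lax pair for $n=3$ to Joshi and Nakazono \cite{JN}. Our Sections \ref{s:fuchs} and \ref{s:iso} follow the scheme of \cite{JR}, from which we also take the monodromy coordinates. Later work on $q\Pfour$ has concerned symmetric solutions at fixed $q$ \cite{JRsym,Hol}.

The monodromy manifold of $q\Psix$ was studied in \cite{ORS,JRsix}. Joshi, Mazzocco and Roffelsen \cite{JMR} computed its limit as $q\to1$ and identified that surface with the Jimbo-Fricke cubic. For linear equations, confluence of connection data has been proved by Sauloy \cite{Sau} and by Duval and Roques \cite{DR} when the limit is Fuchsian. Irregular limits are treated by Dreyfus \cite{Dre}, and by Lin, Tang and Xu \cite{LTX} for coefficients of degree one. The limit considered here is of a different kind. On a microscopic scale near $z=1$, system \eqref{eq:0} tends to an irregular \emph{difference} equation, namely the Lax equation of the dressing chain of Veselov and Shabat \cite{VS}.

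That difference equation is related to the linear problem of Noumi and Yamada \cite{NY1,NY2} by a Mellin transform, as Takasaki explained heuristically in \cite[\S3.3]{Tak}. We need, and prove, a version of this relation that matches the connection coefficients. For the monodromy theory of the Noumi-Yamada problem with $n=3$, see \cite{PT}.

\subsection{Notation}
We write $|M|$ for the determinant of a matrix $M$, and
\[
\sigma_1=\mat0110,\quad \sigma_3=\mat100{-1},\quad J=\mat01{-1}0,\quad M_0=\mat i{-i}11 ,
\]
so that $JM_0=-iM_0\sigma_3$. The function $\theta(z)=(z;q)_\infty(q/z;q)_\infty$ has simple zeros on $q^\Z$ and satisfies
\[
\theta(qz)=\theta(1/z)=-\theta(z)/z,\qquad \theta(q/z)=\theta(z).
\]
A point $\rho\in(\PP^1)^n$ has homogeneous coordinates $\rho_k=[\rho_k^+:\rho_k^-]$, and we regard $\rho_k$ also as a line in $\C^2$. For $c\in\C^*$, the point $c\rho$ has coordinates $[c\rho_k^+:\rho_k^-]$. For $I\subseteq\{1,\dots,n\}$ we put $\rho_I=\prod_{k\in I}\rho_k^+\prod_{k\notin I}\rho_k^-$.

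\section{Statement of the Results}\label{s:res}
Fix $n=2g+1\ge3$ and $x_1,\dots,x_n\in\C^*$. Put $x_{j+n}=x_j/q$, $X=x_1\cdots x_n$ and $\iota=(-i)^n$. We always assume the non-resonance conditions
\begin{equation}\label{eq:nonres}
\lambda^2\notin q^\Z,\qquad x_j/x_k\notin\pm q^\Z\quad(1\le j<k\le n).
\end{equation}

\begin{definition}
The set $\cF(\lambda)$ consists of the $2\times2$ matrix polynomials $A$ of degree $n$, with leading coefficient $iX^{-1}\lambda^{\sigma_3}$, such that
\[
A(0)=J^n,\qquad |A(z)|=\prod_{k=1}^n(1-z^2/x_k^2),\qquad A(-z)=-\sigma_3A(z)\sigma_3 .
\]
\end{definition}

If $y_{j+n}=y_j$ and $y_1\cdots y_n=i\lambda$, then $\cF(\lambda)$ contains
\[
A(z;y)=L_n(z)\cdots L_1(z),\qquad L_j(z)=\mat{y_jz/x_j}1{-1}{-z/(y_jx_j)}.
\]
In these variables the hierarchy of \cite{KNY2} takes the form
\begin{equation}\label{eq:qP}
\overline y_j=y_j\frac{b_{j-1}}{b_j},\qquad y_jb_{j-1}+\frac{b_j}{y_j}=x_j,\qquad b_{j+n}=b_j/q,\qquad\overline\lambda=q\lambda .
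\end{equation}
The linear equations for the $b_j$ are uniquely solvable because $q\lambda^2\ne1$. For $n=3$ we recover $q\Pfour$ as written in \cite{JR} by setting
\[
(f_0,f_1,f_2)=-(y_3y_1,\,y_2y_3,\,y_1y_2),\qquad (x_1,x_2,x_3)=(1/a_0,\,a_1/q,\,1/q).
\]
Multiplying out shows that $\overline L_jB_{j-1}=B_jL_j$, where $B_j=J+\diag(z/b_j,0)$. Hence $A(z;\overline y)B_0(z)=B_0(qz)A(z;y)$. The next definition continues this evolution through its singularities.

\begin{definition}\label{def:tr}
A matrix $\overline A\in\cF(q^k\lambda)$ is a \emph{successor} of $A\in\cF(\lambda)$ if
\begin{equation}\label{eq:succ}
\overline A(z)B(z)=B(qz)A(z),\qquad B(z)=\mat{p(z)}1{-1}0,
\end{equation}
for an odd polynomial $p$ of degree $k$. A \emph{transcendent} on $q^\Z\lambda_0$ is a family of matrices $A^{(m)}\in\cF(q^m\lambda_0)$, indexed by a set $\fJ\subseteq\Z$ that is unbounded above and below, in which each matrix is followed by a successor. It is \emph{singular} at $m\notin\fJ$.
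\end{definition}

For $n=3$ the degrees $k=1$ and $k=3$ give the regular step and the confined singularity of \cite[\S4.2]{JR}. So this is the notion of transcendent used there.

\subsection{The Riemann-Hilbert correspondence}
Let $\fC(\lambda)$ be the set of $2\times2$ matrix functions $C$, analytic on $\C^*$, such that for some $c\in\C^*$
\begin{equation}\label{eq:C}
\begin{gathered}
C(qz)=(-1)^{g+1}Xz^{-n}\sigma_3C(z)\lambda^{-\sigma_3},\qquad C(-z)=-\sigma_1C(z)\sigma_3,\\
|C(z)|=c\prod_{k=1}^n\theta(z/x_k)\theta(-z/x_k).
\end{gathered}
\end{equation}
We write $[C]$ for the class of $C$ under right multiplication by invertible constant diagonal matrices, and $\mathcal M(\lambda)$ for the set of classes.

Fix an analytic Jordan curve $\gamma=-\gamma$ that has $0$ and the points $\pm q^jx_k$, $j\ge1$, in its interior $D_-$, and the points $\pm q^jx_k$, $j\le0$, in its exterior $D_+$.

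\begin{definition}
For $C\in\fC(\lambda_0)$ and $m\in\Z$, a solution of $\RHP^{(m)}(C)$ is a matrix function $Y$, analytic on $\C\setminus\gamma$, whose boundary values from $D_\pm$ are continuous and satisfy $Y_+=Y_-C$, and such that $Y(z)=(I+\cO(z^{-1}))z^{m\sigma_3}$ as $z\to\infty$. We denote by $\fJ(C)$ the set of $m$ for which a solution exists.
\end{definition}

\begin{theorem}\label{thm:rh}
\begin{enumerate}
\item For every $C\in\fC(\lambda_0)$, the set $\fJ(C)$ meets every block of $n$ consecutive integers. For some $C$ it misses a block of $n-1$.
\item For $m\in\fJ(C)$ the solution $Y$ is unique. A constant diagonal conjugate of $Y(qz)\,\iota\sigma_3Y(z)^{-1}$, taken near $z=0$, is a matrix $A^{(m)}\in\cF(q^m\lambda_0)$.
\item The map $[C]\mapsto(A^{(m)})_{m\in\fJ(C)}$ is a bijection from $\mathcal M(\lambda_0)$ onto the set of transcendents on $q^\Z\lambda_0$.
\end{enumerate}
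\end{theorem}

By \eqref{eq:C}, the matrix $C(x_k)$ has rank one. Its image is a point $\rho_k\in\PP^1$ that depends only on $[C]$. Define
\[
T_p(\rho)=(-1)^{p(p-1)/2}\sum_{|I|=p}\rho_I\prod_{j\in I,\,k\notin I}\frac{\theta(-x_j/x_k)}{\theta(x_j/x_k)}\qquad(0\le p\le n).
\]
Let $T^+$ be the sum of the $T_p$ with $p\equiv g$ modulo $2$, and $T^-$ the sum of the others.

\begin{theorem}\label{thm:moduli}
The map $[C]\mapsto\rho$ is a bijection from $\mathcal M(\lambda)$ onto
\[
\cP(\lambda)=\bigl\{\rho\in(\PP^1)^n:\ \theta(\lambda)T^++\theta(-\lambda)T^-=0,\quad (T^+,T^-)\ne(0,0)\bigr\}.
\]
\end{theorem}

\begin{remark}\label{rem:base}
For $n=3$ the equation is the cubic of \cite{JR}. It is asserted there that every point of the cubic occurs. However, on the curve $T^+=T^-=0$ the matrix constructed in that proof has identically vanishing determinant. The same authors later showed that solutions with at least one non-singular value avoid this curve \cite[\S3.3]{JRsym}. Theorem \ref{thm:moduli} shows that the range is exactly its complement.
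\end{remark}

Each $A\in\cF(\lambda)$ has a connection matrix $C_A$, recalled in Section \ref{s:fuchs}, and we write $\rho(A)\in\cP(\lambda)$ for its coordinates. The transcendent attached to $\rho\in\cP(\lambda_0)$ satisfies $\rho(A^{(m)})=(-1)^m\rho$.

\subsection{The continuum limit}
Fix $\beta_j\in\C$ with $\beta_{j+n}=\beta_j+1$ and $\beta_j-\beta_k\notin\Z$ for $1\le j<k\le n$. For $\e>0$ and $w\in\C^n$, with $w_{j+n}=w_j$, we use the scaling of \cite{KNY1}:
\begin{equation}\label{eq:scal}
q=e^{-\e^2/2},\quad x_j=q^{-\beta_j},\quad y_j=e^{-\e w_j},\quad s=2\sum_{j=1}^nw_j,\quad\lambda=-ie^{-\e s/2}.
\end{equation}
Conditions \eqref{eq:nonres} hold when $s$ is bounded and $\e$ is small. The step $\lambda\mapsto q\lambda$ becomes $s\mapsto s+\e$, and the formal limit of \eqref{eq:qP} is the dressing chain
\begin{equation}\label{eq:chain}
\frac{d}{ds}(w_j+w_{j+1})=w_j^2-w_{j+1}^2+\beta_{j+1}-\beta_j .
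\end{equation}
In the variables $w_j+w_{j+1}$ this is the Noumi-Yamada system of type $A^{(1)}_{n-1}$, and for $n=3$ it is the symmetric form of $\Pfour$. Its linear problem \cite{NY2}, in the principal gauge, is
\begin{equation}\label{eq:NY}
\Bigl(\tau\frac d{d\tau}+n\beta_j-j\Bigr)u_j+n\tau(w_{j-1}+w_j)u_{j-1}+n\tau^2u_{j-2}=0\qquad(j\in\Z/n\Z).
\end{equation}

We describe its monodromy data on the universal cover of $\C^*$. With $\mathbf e_j$ the standard basis vectors, indexed modulo $n$, there is a basis of solutions at $\tau=0$ of the form
\begin{equation}\label{eq:frob}
u^{(k)}(\tau)=\sum_{j\ge k}\varphi^{(k)}_j\tau^{j-n\beta_k}\mathbf e_j,\qquad\varphi^{(k)}_k=1\qquad(1\le k\le n).
\end{equation}
At $\tau=\infty$ there is, for each $n$th root of unity $\zeta$, a formal solution with leading term
\[
\mathbf a_\zeta\,\tau^{-\chi}\exp\bigl(-\tfrac n2\zeta^2\tau^2-s\zeta\tau\bigr),\qquad \mathbf a_\zeta=(\zeta^{-j})_j,\qquad\chi=\frac1n\sum_{j=1}^n(n\beta_j-j).
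\]
On the ray $\arg\tau=\phi_l:=\frac\pi2+\frac{\pi l}n$, $l\in\Z$, the strictly dominant one has $\zeta=\zeta_l$, where $\zeta_l^2=e^{-2\pi il/n}$. Let $v_l(u)$ be the coefficient of this leading term in a solution $u$ along that ray. The numbers $v_l(u^{(k)})$ are the \emph{central connection coefficients}. Any $n$ consecutive functionals $v_l$ form a basis (Lemma \ref{lem:rows}), and the Stokes multipliers are the coefficients in the linear relations among $n+1$ consecutive ones.

The limiting monodromy manifold is $\cP_0=\{r\in(\PP^1)^n:E_{g+1}(r)=\iota E_g(r)\ne0\}$, where
\[
E_p(r)=\sum_{|I|=p}r_I\prod_{j\in I,\,k\notin I}\frac1{\sin\pi(\beta_k-\beta_j)}.
\]

\begin{theorem}\label{thm:limit}
With the scaling \eqref{eq:scal}, put $\widehat\rho_\e(w)=e^{i\pi s/\e}\rho(A(\cdot\,;y))$.
\begin{enumerate}
\item As $\e\to0$, $\widehat\rho_\e$ converges locally uniformly on $\C^n$ to a holomorphic map $r:\C^n\to\cP_0$.
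\item The point $r=r(w)$ is the unique point of $\cP_0$ for which
\begin{equation}\label{eq:central}
v_l(u^{(k)})=\mu_l\,\mu'_k\,e^{-i\pi l\beta_k}\times\begin{cases}r_k^+&\text{if $l$ is even,}\\ r_k^-&\text{if $l$ is odd,}\end{cases}
\end{equation}
with some $\mu_l,\mu_k'\in\C^*$.
\item The map $r$ is constant along solutions of \eqref{eq:chain}, and it is injective on each hyperplane $s=\mathrm{const}$.
\end{enumerate}
\end{theorem}

For $n=3$, the equation of $\cP_0$ is $\sum\sin\pi(\beta_3-\beta_2)\,(r_2r_3-ir_1)=0$, summed over cyclic permutations of $(1,2,3)$.

\begin{theorem}\label{thm:conv}
Let $w(s)$ be a solution of \eqref{eq:chain} with $2\sum w_j=s$, meromorphic on a domain, and let $r\in\cP_0$ be its monodromy point. Let $\Omega$ be the domain with the poles removed, and take $s_0\in\C$ such that $s_0+\mathbb R$ meets $\Omega$. For each small $\e>0$, put $\lambda_0=-ie^{-\e s_0/2}$ and let $(A^{(m)})$ be the transcendent attached to a point $\rho_\e\in\cP(\lambda_0)$. The following are equivalent as $\e\to0$.
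\begin{enumerate}[label={\rm(\alph*)}]
\item $e^{i\pi s_0/\e}\rho_\e\to r$.
\item For each compact $K\subset\Omega$ and small $\e$, the transcendent is non-singular at every $m$ with $s_0+m\e\in K$. There $A^{(m)}=A(\cdot\,;e^{-\e w^{(m)}})$, with $w^{(m)}-w(s_0+m\e)\to0$ uniformly in these $m$.
\item There are integers $m_\e$ with $s_0+m_\e\e\to s_*\in\Omega$, and vectors $w^\e\to w(s_*)$, such that $A^{(m_\e)}=A(\cdot\,;e^{-\e w^\e})$.
\end{enumerate}
\end{theorem}

The set $K$ in (b) need not be connected. So a solution of \eqref{eq:qP} started at $w(s_0)$, for $s_0\in\Omega$, continues to approximate $w$ after passing poles of $w$ on the line $s_0+\mathbb R$.

\section{A class of Fuchsian systems}\label{s:fuchs}
\subsection{The Direct Monodromy Problem}
Let $A\in\cF(\lambda)$. By \cite[Theorem 1]{Car}, there are unique matrices $\Phi_0$ and $\Phi_\infty$, analytic at $0$ and $\infty$ respectively, such that
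\begin{align}
A(z)\Phi_0(z)&=\Phi_0(qz)\,\iota\sigma_3,&\Phi_0(0)&=M_0,\label{eq:P0}\\
A(z)\Phi_\infty(z)&=\Phi_\infty(qz)\,iX^{-1}z^n\lambda^{\sigma_3},&\Phi_\infty(\infty)&=I.\label{eq:Pinf}
\end{align}
These equations continue $\Phi_0^{-1}$ analytically to $\C$ and $\Phi_\infty$ to $\PP^1\setminus\{0\}$. They give $|\Phi_0^{-1}|=\Delta_0/|M_0|$ and $|\Phi_\infty|=\Delta_\infty$, where
\[
\Delta_0(z)=\prod_{k=1}^n(z^2/x_k^2;q^2)_\infty,\qquad\Delta_\infty(z)=\prod_{k=1}^n(q^2x_k^2/z^2;q^2)_\infty .
\]
By uniqueness, $\Phi_0(-z)=-\sigma_3\Phi_0(z)\sigma_1$ and $\Phi_\infty(-z)=\sigma_3\Phi_\infty(z)\sigma_3$. It follows that $C_A:=\Phi_0^{-1}\Phi_\infty$ lies in $\fC(\lambda)$.

The matrix $\Phi_\infty(x_k)$ is invertible, so $\rho_k(A)$ is the image of $\Phi_0^{-1}(x_k)$. Iterating \eqref{eq:P0}, we obtain for every $N\ge1$
\begin{equation}\label{eq:rhoN}
\rho_k(A)=\text{image of }\ \sigma_3^N\,\Phi_0^{-1}(q^Nx_k)\,A(q^{N-1}x_k)\cdots A(qx_k)A(x_k).
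\end{equation}

\subsection{The Inverse Monodromy Problem}
For $C\in\fC(\lambda_0)$, put $C^{(m)}=\sigma_3^mCz^{-m\sigma_3}$. It lies in $\fC(q^m\lambda_0)$ and has coordinates $(-1)^m\rho$.

\begin{proposition}\label{pro:inv}
The problem $\RHP^{(m)}(C)$ has at most one solution. It has one if and only if $[C^{(m)}]=[C_A]$ for some $A\in\cF(q^m\lambda_0)$. This matrix $A$ is unique, and it is given by the formula in Theorem \ref{thm:rh}\,(ii).
\end{proposition}
\begin{proof}
Multiplying $Y$ on the right by $z^{-m\sigma_3}$ in $D_+$ and by $\sigma_3^m$ in $D_-$ reduces the problem to $\RHP^{(0)}(C^{(m)})$. So let $m=0$.

Let $Y$ be a solution. The function equal to $|Y|/\Delta_\infty$ in $D_+$ and to $c\Delta_0|Y|$ in $D_-$ is entire and tends to $1$. Hence it equals $1$, and $Y$ is invertible. The quotient of two solutions is then entire and tends to $I$, which proves uniqueness. Uniqueness and \eqref{eq:C} show that $Y|_{D_-}$ and $Y|_{D_+}$ have the same reflection symmetries as $\Phi_0$ and $\Phi_\infty$.

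The jump relation continues these two restrictions to matrices $Y_0$ and $Y_\infty=Y_0C$, with $Y_0^{-1}$ entire and $Y_\infty$ analytic on $\C^*$. By \eqref{eq:C},
\[
\widetilde A(z):=Y_0(qz)\,\iota\sigma_3Y_0(z)^{-1}=Y_\infty(qz)\,iX^{-1}z^n\lambda_0^{\sigma_3}Y_\infty(z)^{-1}.
\]
The first expression can have poles only at $\pm q^jx_k$ with $j\le-1$. On $\C^*$ the second can have them only at $\pm q^jx_k$ with $j\ge1$. So $\widetilde A$ is a polynomial, and it has the required leading coefficient, determinant and symmetry. The symmetry of $Y_0$ gives $Y_0(0)=DM_0$ with $D$ diagonal. Then $A=D^{-1}\widetilde AD$ lies in $\cF(\lambda_0)$, with $\Phi_0=D^{-1}Y_0$ and $\Phi_\infty=D^{-1}Y_\infty D$. Thus $C_A=CD$.

Conversely, if $C_A=CD$, then a solution is given by $D\Phi_0$ in $D_-$ and $D\Phi_\infty D^{-1}$ in $D_+$. Since the solution is unique, it determines $D=Y(0)M_0^{-1}$, and hence $\Phi_0$ and $A$.
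\end{proof}

\section{Isomonodromic deformation}\label{s:iso}
The time evolution turns out to be the continued fraction algorithm for the ratio of two entries of $\Phi_\infty$. The entry $A_{12}$ is an even polynomial with $A_{12}(0)\ne0$. Therefore $k=n-\deg A_{12}$ is odd and $1\le k\le n$.

\begin{lemma}\label{lem:step}
Let $A\in\cF(\lambda)$ and $k=n-\deg A_{12}$.
\begin{enumerate}
\item $A$ has a successor, and $A$ is the successor of some matrix.
\item Every successor $\overline A$ lies in $\cF(q^k\lambda)$ and satisfies $[C_{\overline A}]=[C_A^{(k)}]$.
\item $\RHP^{(j)}(C_A)$ has no solution for $0<j<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_\infty$. Its diagonal entries are even and its other entries are odd. The $(1,2)$ entry of \eqref{eq:Pinf} shows that $\Phi_{12}\not\equiv0$. If $\Phi_{12}\sim az^{-j}$ with $a\ne0$, it gives $A_{12}\sim iX^{-1}(q^{-j}\lambda^{-1}-\lambda)az^{n-j}$. The coefficient is non-zero by \eqref{eq:nonres}, so $j=k$.

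(i) Let $p$ be the polynomial part of $-\Phi_{22}/\Phi_{12}$ at infinity. It is odd of degree $k$, and $p\Phi_{12}+\Phi_{22}=\cO(z^{-k-1})$. With $B$ as in \eqref{eq:succ},
\[
B\Phi=\bigl(\diag(-1/a,-a)+\cO(z^{-1})\bigr)z^{k\sigma_3}.
\]
Since $|B|=1$, the matrix $\overline A=B(qz)A(z)B(z)^{-1}$ is polynomial. By \eqref{eq:Pinf} it has degree $n$ and leading coefficient $iX^{-1}(q^k\lambda)^{\sigma_3}$. The other conditions defining $\cF(q^k\lambda)$ follow from $B(0)=J$ and $B(-z)=-\sigma_3B(z)\sigma_3$. A predecessor is obtained in the same way by applying $B^{-1}$ to $\Phi$, with $p$ the polynomial part of $-\Phi_{11}/\Phi_{21}$.

(ii) The $(1,2)$ entry of \eqref{eq:succ} reads $\overline A_{11}-A_{22}=p(qz)A_{12}$. By \eqref{eq:nonres} the left side has degree $n$, so $\deg p=k$. Uniqueness in \eqref{eq:P0} gives $\overline\Phi_0=iB\Phi_0\sigma_3$. The matrix $E=\overline\Phi_\infty^{-1}B\Phi z^{-k\sigma_3}$ satisfies
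\[
E(qz)=(q^k\lambda)^{\sigma_3}E(z)(q^k\lambda)^{-\sigma_3}.
\]
Its Laurent expansion at infinity therefore reduces to a constant diagonal matrix. Hence $C_{\overline A}=-i\sigma_3C_Az^{-k\sigma_3}E^{-1}$, and $\sigma_3=\sigma_3^k$.

(iii) Suppose that $Y$ is a solution with $0<j<k$. Then $R=Y\Phi^{-1}$ extends from $D_+$ to a polynomial matrix with $|R|=1$. The asymptotics of $Y$ give $R_{22}=\cO(z^{j-1-k})+\cO(z^{-j})$. Thus $R_{22}=0$ and $R_{21}$ is constant. But then $Y_{22}=R_{21}\Phi_{12}=\cO(z^{-k})$, which contradicts $Y_{22}\sim z^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rh}]
Part (ii) is contained in Proposition \ref{pro:inv}.

We use Birkhoff's factorisation theorem (\cite{Bir}, see also \cite[\S4.1]{JR}). As $C$ is analytic and invertible on $\gamma$, there is a matrix $Y$, analytic and invertible on each side of $\gamma$ up to the boundary, with $Y_+=Y_-C$ and $Y=(I+\cO(z^{-1}))\diag(z^{m_1},z^{m_2})$ at infinity. The entire function formed from $|Y|$ in the proof of Proposition \ref{pro:inv} now has no zeros and behaves like $z^{m_1+m_2}$. So $m_1+m_2=0$ and $\fJ(C)\neq\emptyset$.

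Let $m\in\fJ(C)$. By Lemma \ref{lem:step} and Proposition \ref{pro:inv}, the set $\fJ(C)$ contains a smaller integer. Its next larger element is $m+k$ with $k=n-\deg A^{(m)}_{12}\le n$, and $A^{(m+k)}$ is a successor of $A^{(m)}$. So we obtain a transcendent, and $\fJ(C)$ meets every block of length $n$.

To see that $k=n$ occurs, put $\Delta=\prod_j(1-z^2/x_j^2)$, $A_{11}=iX^{-1}\lambda_0z^n$ and $A_{12}=(-1)^g$. Let $A_{22}$ be the polynomial part of $\Delta/A_{11}$, and $A_{21}=(-1)^g(A_{11}A_{22}-\Delta)$. Then $A\in\cF(\lambda_0)$ and $\deg A_{12}=0$. This proves (i).

Finally, take any transcendent $(A^{(m)})_{m\in\fJ}$. By Lemma \ref{lem:step}\,(ii) there is a unique class $[C]$ with $[C^{(m)}]=[C_{A^{(m)}}]$ for all $m\in\fJ$. Then $\fJ\subseteq\fJ(C)$. By Lemma \ref{lem:step}\,(iii), no element of $\fJ(C)$ lies strictly between adjacent elements of $\fJ$, so $\fJ=\fJ(C)$. By Proposition \ref{pro:inv}, the transcendent is the one attached to $[C]$. This proves (iii).
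\end{proof}

\section{The moduli space}\label{s:mod}
For $\ell\in\C^*$, let $V(\ell)$ be the $n$-dimensional space of analytic functions on $\C^*$ with $c(qz)=(-1)^{g+1}X\ell z^{-n}c(z)$. Put $\widehat c(z)=(c(z),c(-z))^T$. The first line of \eqref{eq:C} says precisely that $C$ has columns
\begin{equation}\label{eq:cols}
C=\bigl(z^{-1}\widehat c_1,\ \widehat c_2\bigr),\qquad c_1\in V(q/\lambda),\quad c_2\in V(\lambda).
\end{equation}
For $\rho\in(\PP^1)^n$ we let the parameter $\ell$ vary, and consider
\[
\mathcal N(\ell)=\{c\in V(\ell):\widehat c(x_k)\in\rho_k\text{ for }1\le k\le n\},\qquad \mathcal D(\ell)=\theta(\ell)T^++\theta(-\ell)T^- .
\]
Note that $\mathcal D(q/\ell)=\mathcal D(\ell)$, and that $\mathcal D\equiv0$ exactly when $T^+=T^-=0$.

\begin{lemma}\label{lem:det}
$\mathcal N(\ell)\ne0$ if and only if $\mathcal D(\ell)=0$.
\end{lemma}
\begin{proof}
By \cite[Proposition 3.4]{RS}, a basis $f_1,\dots,f_n$ of $V(\ell)$ satisfies
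\[
\det\bigl(f_j(z_k)\bigr)=\mathrm{const}\cdot\theta\Bigl(\frac{(-1)^gz_1\cdots z_n}{X\ell}\Bigr)\prod_{j<k}z_k\theta(z_j/z_k).
\]
The constant is non-zero because the $f_j$ are independent. The space $\mathcal N(\ell)$ is cut out by the $n$ equations $\rho_k^-c(x_k)-\rho_k^+c(-x_k)=0$. We expand their determinant by multilinearity. The term indexed by $I$, with $|I|=p$, has the weight $(-1)^p\rho_I$, and in it $z_k=-x_k$ for $k\in I$ and $z_k=x_k$ otherwise.

These sign changes multiply $\prod_{j<k}x_k\theta(x_j/x_k)\neq0$ by
\[
(-1)^{p(p-1)/2}\prod_{j\in I,\,k\notin I}\frac{\theta(-x_j/x_k)}{\theta(x_j/x_k)}.
\]
Also $(-1)^p\theta((-1)^{g+p}/\ell)=(-1)^{g+1}\ell^{-1}\theta((-1)^{g+p}\ell)$. So the determinant is a non-zero multiple of $\mathcal D(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $C\in\fC(\lambda)$ have coordinates $\rho$. Its second column shows that $\mathcal D(\lambda)=0$. For $c\in\mathcal N(\ell)$, the vector $f=C^{-1}\widehat c$ satisfies $f(qz)=\ell\lambda^{\sigma_3}f(z)$. It is analytic at $\pm x_k$, because $|C|$ has a simple zero there and $\widehat c$ lies in the image of $C$. So $f$ is analytic on $\C^*$.

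The Laurent expansion of $f$ shows that $\mathcal N(\ell)=0$ unless $\ell\in\lambda^{\pm1}q^\Z$. Hence $\mathcal D\not\equiv0$ and $\rho\in\cP(\lambda)$. It also shows, as $\lambda^2\notin q^\Z$, that $\mathcal N(q/\lambda)=\C c_1$ and $\mathcal N(\lambda)=\C c_2$. Thus $\rho$ determines $[C]$.

Conversely, let $\rho\in\cP(\lambda)$. By Lemma \ref{lem:det} we can choose non-zero $c_1\in\mathcal N(q/\lambda)$ and $c_2\in\mathcal N(\lambda)$. Define $C$ by \eqref{eq:cols}. Then $|C|$ vanishes at all $\pm x_k$ and has the same quasi-periodicity as $\prod_k\theta(z/x_k)\theta(-z/x_k)$. So it is a constant multiple of this product. If the constant is non-zero, then $C\in\fC(\lambda)$ has coordinates $\rho$, as required.

Suppose instead that $|C|\equiv0$. Then $f=c_2/c_1$ is even and $f(qz)=q^{-1}\lambda^2f(z)$. It has a zero $z_0\in\C^*$, since otherwise $1/f$ would be a monomial and $\lambda^2\in q^\Z$. For $t\in\C^*$ consider the even function
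\[
\psi(z)=\frac{\theta(z/t)\theta(-z/t)}{\theta(z/z_0)\theta(-z/z_0)}.
\]
At every point of $\C^*$, either $\psi$ or $\psi f$ is analytic. Therefore $\psi c_2=(\psi f)c_1$ is analytic. It inherits the condition at each $x_k$ from $c_2$ or from $c_1$. So it is a non-zero element of $\mathcal N(\lambda t^2/z_0^2)$. As $t$ is arbitrary, $\mathcal D\equiv0$, which contradicts $\rho\in\cP(\lambda)$.
\end{proof}

\section{The continuum limit}\label{s:lim}
We first show that $\rho$ converges up to a common factor, and then identify the limit with the data of \eqref{eq:NY}. The common factor is finally read off from the equation of $\cP(\lambda)$. Throughout, $w$ lies in a bounded open subset of $\C^n$ and $\e\ge0$ is small. All estimates are uniform in both.

\subsection{Uniform Diagonalisation}
For $\re\nu>0$, put $z=q^\nu$, $\eta=(1-z^2)^{1/2}$ and $\xi=\e z/\eta$. The function $\xi$ extends continuously to $\e=0$ by $\xi=\nu^{-1/2}$. It decreases on the positive axis, and
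\begin{equation}\label{eq:xi}
|\xi(\nu)|\le\xi(\re\nu)\le(\re\nu)^{-1/2},\qquad\int_0^\infty\xi(\nu)\,d\nu=\pi/\e .
\end{equation}
Let
\[
S(z)=\mat11{-z-i\eta}{-z+i\eta},\qquad\Pi=\mat11{-1}{-1}.
\]
Then $S$ conjugates $J+z\sigma_3$ to $-i\eta\sigma_3$, and $S^{-1}\sigma_3S=\sigma_1+iz\eta^{-1}\Pi$. From this we find
\begin{align*}
S^{-1}L_jS&=-i\eta\bigl(\sigma_3+i\xi(c_jI+\e d_j\sigma_1)-\xi^2d_j\Pi\bigr),\\
S(qz)^{-1}S(z)&=I+\frac{1-q}{2i\e}\,\xi\varrho\,\Pi+\frac{\varrho-1}2(I-\sigma_1),
\end{align*}
where
\[
c_j=-\frac{\sinh\e w_j}{\e x_j},\qquad d_j=\frac{\cosh\e w_j-x_j}{\e^2x_j},\qquad\varrho=\Bigl(1+\frac{1-q^2}{\e^2}\xi^2\Bigr)^{-1/2}.
\]
All these coefficients are analytic at $\e=0$. As $n$ is odd, we conclude that
\begin{equation}\label{eq:M}
S(qz)^{-1}A(z;y)S(z)=\iota\eta^nM(\nu),\qquad M=\sigma_3+\cO(\xi),
\end{equation}
where $M$ is an analytic function of $(\xi,\e,w)$ for small $\xi$, including at $\e=0$.

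\begin{lemma}\label{lem:diag}
There is an $R>0$, independent of $\e$ and $w$, and there are analytic functions $F=I+\cO(\xi(\re\nu))$ and $m_\pm=1+\cO(\xi(\re\nu))$ on $\re\nu>R$, such that
\[
M(\nu)F(\nu)=F(\nu+1)\diag\bigl(m_+(\nu),-m_-(\nu)\bigr).
\]
They are jointly continuous in $(\nu,\e,w)$, including at $\e=0$, and analytic in $w$. For $\e>0$ they are analytic functions of $z$ in the disc $|z|<q^R$.
\end{lemma}
\begin{proof}
We take $F=\left(\begin{smallmatrix}1&f_2\\f_1&1\end{smallmatrix}\right)$, $m_+=M_{11}+M_{12}f_1$ and $m_-=-M_{22}-M_{21}f_2$. It remains to solve
\[
f_1(\nu+1)=\frac{M_{21}+M_{22}f_1}{M_{11}+M_{12}f_1},\qquad f_2(\nu+1)=\frac{M_{11}f_2+M_{12}}{M_{21}f_2+M_{22}} .
\]
By \eqref{eq:M}, each equation has the form $f(\nu+1)+f(\nu)=\mathcal G(\xi(\nu),f(\nu))$, where $\mathcal G$ and $\partial_f\mathcal G$ are $\cO(\xi)$ for $|f|\le\frac12$. For $h$ bounded and analytic on a right half-plane, put
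\[
(\mathcal Lh)(\nu)=h(\nu)-\int_{-\infty}^\infty\frac{h(\nu+\frac12+it)}{2\cosh\pi t}\,dt .
\]
The integral equals $\frac1{2i}\int h(\nu+t)\,dt/\sin\pi t$ along $\re t=\frac12$. Moving this line past the pole at $t=1$ gives $\mathcal Lh(\nu+1)+\mathcal Lh(\nu)=h(\nu)$. Moreover, $\mathcal L$ has supremum norm at most $\frac32$ on every right half-plane.

By \eqref{eq:xi}, the map $f\mapsto\mathcal L\mathcal G(\xi,f)$ is therefore a uniform contraction of the ball $\sup|f|\le\frac12$ on $\re\nu>R$, when $R$ is large. Applying the norm bound on smaller half-planes shows that the fixed point is $\cO(\xi(\re\nu))$.

The iterates starting from $f=0$ are jointly continuous, by dominated convergence, and analytic in $w$. For $\e>0$ they have period $4\pi i/\e^2$ in $\nu$. The fixed point inherits these properties. For $\e>0$ it is thus a bounded analytic function of $z$ in the punctured disc, and it extends to $z=0$.
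\end{proof}

Enlarging $R$, we may assume that $F$ is invertible and $|m_\pm-1|<\frac12$. By Cauchy's estimate, $(\log m_\pm)'=\cO((\re\nu)^{-3/2})$ for $\re\nu>2R$. On this half-plane let $h_\pm$ be the primitive of $\sum_{j\ge0}(\log m_\pm)'(\nu+j)$ that vanishes at $\nu_*=2R+1$. It is jointly continuous, including at $\e=0$, and
\begin{equation}\label{eq:h}
h_\pm'(\nu)=\cO\bigl((\re\nu)^{-1/2}\bigr),\qquad h_\pm(\nu)-h_\pm(\nu+1)=\log m_\pm(\nu).
\end{equation}
The second relation holds because both sides have the same derivative and tend to zero as $\nu\to+\infty$.

Let $\e>0$. Since $S(0)\diag(i,-i)=M_0$, uniqueness in \eqref{eq:P0} gives $\Phi_0=SF\diag(e_+,e_-)$, where $e_\pm=\pm i\prod_{j\ge0}(\eta^nm_\pm)^{-1}(\nu+j)$. Hence
\begin{equation}\label{eq:kappa}
\frac{e_-}{e_+}=\kappa_\e\,e^{h_+-h_-},\qquad\kappa_\e=-\prod_{j\ge0}\frac{m_+(\nu_*+j)}{m_-(\nu_*+j)},\qquad\log|\kappa_\e|=\cO(1/\e).
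\end{equation}
The last estimate follows from \eqref{eq:xi}.

\subsection{The Limiting Difference Equation}
Put $G=\left(\begin{smallmatrix}1&0\\-1&\e\end{smallmatrix}\right)$. As $\e\to0$ with $\nu$ fixed,
\begin{equation}\label{eq:K}
\begin{aligned}
\e^{-1}G^{-1}L_j(q^\nu)G&\to K_j(\nu)=\mat{-w_j}1{w_j^2-\nu-\beta_j}{-w_j},\\
G^{-1}S(q^\nu)&\to H(\nu)=\mat11{-i\sqrt\nu}{i\sqrt\nu}.
\end{aligned}
\end{equation}
Here $|K_j|=\nu+\beta_j$ and $K_{j+n}(\nu)=K_j(\nu+1)$. With $K=K_n\cdots K_1$, equation \eqref{eq:M} becomes $K(\nu)H(\nu)=\iota\nu^{n/2}H(\nu+1)M(\nu)$ at $\e=0$. By Lemma \ref{lem:diag} and \eqref{eq:h}, the matrix
\begin{equation}\label{eq:Psi}
\Psi(\nu)=\Gamma(\nu)^{n/2}H(\nu)F(\nu)\diag\bigl(e^{-i\pi n\nu/2-h_+(\nu)},\,e^{i\pi n\nu/2-h_-(\nu)}\bigr)\Big|_{\e=0}
\end{equation}
is a fundamental solution of $\Psi(\nu+1)=K(\nu)\Psi(\nu)$ on $\re\nu>2R$.

For $1\le k\le n$, define vectors by
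\[
\Psi^{(k)}_k=(1,-w_k)^T,\qquad \Psi^{(k)}_j=K_j(-\beta_k)\Psi^{(k)}_{j-1}\quad(j>k).
\]
They are non-zero, as $\beta_j\ne\beta_k$. Since $\Psi^{(k)}_{n(N+1)}=K(N-\beta_k)\Psi^{(k)}_{nN}$, there is a constant vector $(a_k^+,a_k^-)\ne0$ with
\begin{equation}\label{eq:a}
\Psi^{(k)}_{nN}=\Psi(N-\beta_k)\,(a_k^+,a_k^-)^T\qquad\text{for all large }N.
\end{equation}

\begin{lemma}\label{lem:scale}
As $\e\to0$, the point $\kappa_\e^{-1}\rho(A(\cdot\,;y))$ converges, locally uniformly in $w$, to the point $\widetilde r$ with $\widetilde r_k=[a_k^+:e^{-i\pi n\beta_k}a_k^-]$.
\end{lemma}
\begin{proof}
Fix $N\ge1$ such that all $\nu_k=N-\beta_k$ have real part greater than $2R$. The product of the matrices $A$ in \eqref{eq:rhoN} is $L_{nN}(x_k)\cdots L_1(x_k)$. Its only singular factor is $L_k(x_k)$, whose image is spanned by $(y_k,-1)^T$, and $G^{-1}(y_k,-1)^T\to(1,-w_k)^T$. By \eqref{eq:K}, the image of the product is spanned by $G\Psi_\e$, where $\Psi_\e\to\Psi^{(k)}_{nN}$.

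By \eqref{eq:rhoN} and \eqref{eq:kappa}, the line $\kappa_\e^{-1}\rho_k$ is spanned by
\[
\sigma_3^N\diag(e^{h_+},e^{h_-})\,F^{-1}(G^{-1}S)^{-1}\Psi_\e,
\]
evaluated at $\nu=\nu_k$. This vector is jointly continuous in $(\e,w)$ up to $\e=0$. By \eqref{eq:Psi} and \eqref{eq:a}, its value there is proportional to $\bigl((-1)^Ne^{-i\pi n\nu_k}a_k^+,\,a_k^-\bigr)^T$. Finally, $(-1)^Ne^{-i\pi n\nu_k}=e^{i\pi n\beta_k}$ because $n$ is odd.
\end{proof}

\subsection{The Stokes Data}
The leading coefficient of \eqref{eq:NY} at infinity is a multiple of the square of the cyclic shift. Its eigenvectors are the $\mathbf a_\zeta$, and its eigenvalues are distinct because $n$ is odd. The system has the symmetry
\[
(\mathsf su)_j(\tau)=e^{-2\pi ij/n}u_j(e^{2\pi i/n}\tau),\qquad\mathsf su^{(k)}=e^{-2\pi i\beta_k}u^{(k)} .
\]
This symmetry permutes the formal solutions cyclically. So they share one exponent $\chi$, and Liouville's formula gives the value stated in Section \ref{s:res}.

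By \cite[Theorem 12.3]{Was}, on every closed sector of opening less than $\pi/2$ there is a fundamental matrix $\mathcal U$ whose columns are asymptotic to the formal solutions. Let $\mathbf a_\zeta^*$ denote the row vectors dual to the $\mathbf a_\zeta$. We use recessive solutions of the adjoint system, in the manner of Sibuya \cite{Sib}.

\begin{lemma}\label{lem:rows}
We have $v_l(u)=\mathbf v_l(\tau)u(\tau)$, where $\mathbf v_l$ solves the adjoint system and
\[
\mathbf v_l(\tau)=\bigl(\mathbf a^*_{\zeta_l}+\cO(\tau^{-1})\bigr)\tau^{\chi}\exp\bigl(\tfrac n2\zeta_l^2\tau^2+s\zeta_l\tau\bigr)
\]
uniformly in $|\arg\tau-\phi_l|\le\pi/2$. Any $n$ consecutive functionals $v_l$ are linearly independent.
\end{lemma}
\begin{proof}
The exponential labelled by $\zeta_l$ is strictly dominant in the sector $\Sigma_l$ given by $|\arg\tau-\phi_l|<\pi/2n$. Let $\mathbf v_l$ be the row of $\mathcal U^{-1}$ labelled by $\zeta_l$, where the sector of $\mathcal U$ contains $\Sigma_l$. Then $v_l(u)=\mathbf v_lu$.

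A recessive solution along a ray is determined by its leading term. So every $\mathcal U$ whose sector meets $\Sigma_l$ gives the same row. Three such sectors cover $|\arg\tau-\phi_l|\le\pi/2$, which proves the estimate.

For $|l-l_0|\le g$, all these estimates hold on the closure of $\Sigma_{l_0}$, since $\pi g/n+\pi/2n=\pi/2$. The $n$ roots $\zeta_l$ are distinct, so the rows $\mathbf v_l$ are independent.
\end{proof}

\begin{lemma}\label{lem:mellin}
Equation \eqref{eq:central} holds with $\widetilde r$ in place of $r$.
\end{lemma}
\begin{proof}
Let $\psi_j$ be the first component of $\Psi_j^{(k)}$. Eliminating the second component gives
\[
\psi_{j+1}+(w_j+w_{j+1})\psi_j+(\beta_j-\beta_k)\psi_{j-1}=0\qquad(j\ge k),
\]
where the last term is absent for $j=k$. Substituting \eqref{eq:frob} in \eqref{eq:NY} gives
\[
(\beta_{j+1}-\beta_k)\varphi^{(k)}_{j+1}+(w_j+w_{j+1})\varphi^{(k)}_j+\varphi^{(k)}_{j-1}=0 .
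\]
Hence $\varphi_j^{(k)}=\psi_j/\prod_{m=k+1}^j(\beta_m-\beta_k)$. For $j=nN$, the denominator is $C_k\prod_{m=1}^n\Gamma(N-\beta_k+\beta_m)$ with $C_k\ne0$ independent of $N$.

Let $\Sigma=\{\re\nu\ge R_1,\ |\im\nu|\le\re\nu/n\}$, with $R_1$ large and such that $\partial\Sigma$ avoids all the sets $\Z-\beta_k$. By \eqref{eq:Psi} and \eqref{eq:a}, the component $u_0^{(k)}$ satisfies, up to finitely many powers of $\tau$,
\begin{equation}\label{eq:sum}
C_ku_0^{(k)}(\tau)=\sum_{\nu\in\Sigma\cap(\Z-\beta_k)}\bigl(a_k^+e^{-i\pi n\nu/2}P_+(\nu)+a_k^-e^{i\pi n\nu/2}P_-(\nu)\bigr)\tau^{n\nu}.
\end{equation}
Here $P_\pm$ is $e^{-h_\pm}\Gamma(\nu)^{n/2}/\prod_m\Gamma(\nu+\beta_m)$ times a bounded entry of $HF$. It is analytic on $\Sigma$ and independent of $k$. With $x=\re\nu$, Stirling's formula and \eqref{eq:h} give
\begin{equation}\label{eq:P}
\log|P_\pm(\nu)|\le-\tfrac n2(x\log x-x)+\tfrac12|\im\nu|+\cO(\sqrt x)\qquad(\nu\in\Sigma).
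\end{equation}

We sum by Lindel\"of's method. Let $f(\nu)=P_\pm(\nu)t^{n\nu}$ with $t\ge1$. Integrate $f$ around $\partial\Sigma$ against the kernels $\pi\cot\pi(\nu+\beta_k)$ and $\pi/\sin\pi(\nu+\beta_k)$. On the upper and lower halves of $\partial\Sigma$, the cotangent is $\mp i+\cO(e^{-2\pi|\im\nu|})$. Its constant parts give integrals that can be moved to the real axis. Therefore
\[
\sum_\nu f(\nu)=\int_{R_1}^\infty f(\nu)\,d\nu+\cO(\mathcal E),\qquad\sum_\nu e^{i\pi(\nu+\beta_k)}f(\nu)=\cO(\mathcal E),
\]
where $\mathcal E=\int_{\partial\Sigma}|f|e^{-\pi|\im\nu|}|d\nu|$. The vertical side of $\partial\Sigma$ contributes a power of $t$ to $\mathcal E$. On the slanted sides, \eqref{eq:P} bounds the integrand by a constant times
\[
e^{-x/n}\exp\bigl(-\tfrac n2(x\log x-x-x\log t^2)-\tfrac xn\bigr)\le e^{-x/n}e^{\vartheta nt^2/2},\qquad\vartheta=e^{-2/n^2}<1.
\]
So $\mathcal E=\cO(e^{\vartheta nt^2/2})$. For $\tau=e^{\pm i\pi/2}t$, one of the two sums in \eqref{eq:sum} is of the first kind and the other is alternating. Thus
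\[
C_ku^{(k)}_0(e^{\pm i\pi/2}t)=a_k^\pm\int_{R_1}^\infty P_\pm(\nu)t^{n\nu}d\nu+\cO(e^{\vartheta nt^2/2}),
\]
and the integral does not depend on $k$.

Now take $u=\sum_kc_kC_ku^{(k)}$ with $\sum_kc_ka_k^+=0$. Then $u_0=\cO(e^{\vartheta nt^2/2})$ on the ray $\phi_0=\pi/2$. If $v_0(u)$ were non-zero, $|u_0|$ would grow there like $e^{nt^2/2+\cO(t)}$. So $v_0(u)=0$. As $v_0\ne0$, the vector $(C_kv_0(u^{(k)}))_k$ is a non-zero multiple of $(a_k^+)_k$. The ray $\phi_{-n}=-\pi/2$ shows in the same way that $(C_kv_{-n}(u^{(k)}))_k$ is a non-zero multiple of $(a_k^-)_k$.

Finally, $v_{l+2}$ is a non-zero multiple of $v_l\circ\mathsf s$. Up to a non-zero factor depending only on $l$, the number $C_kv_l(u^{(k)})$ is therefore $e^{-i\pi l\beta_k}a_k^+$ for even $l$, and $e^{-i\pi(l+n)\beta_k}a_k^-$ for odd $l$. This is the assertion.
\end{proof}

\begin{lemma}\label{lem:nonzero}
We have $E_g(\widetilde r)\ne0$ and $E_{g+1}(\widetilde r)\ne0$.
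\end{lemma}
\begin{proof}
By Lemmas \ref{lem:rows} and \ref{lem:mellin}, the matrix $(e^{-i\pi(l-l_0)\beta_k}\widetilde r_k^{\,\pm})$, with rows $|l-l_0|\le g$ and signs as in \eqref{eq:central}, is invertible. It has $p$ rows with $l$ even, and both $p=g$ and $p=g+1$ occur as $l_0$ varies. We take the Laplace expansion along these rows.

The even rows, and likewise the odd rows, have values of $l-l_0$ that are symmetric about $0$ with step $2$. By Vandermonde's formula, the term indexed by a set $I$ of $p$ columns is a fixed non-zero constant times $\delta_I\,\widetilde r_I\,W_IW_{I^c}$. Here $\delta_I$ is the sign of the shuffle $(I,I^c)$, and $W_I$ is the product of $\sin\pi(\beta_k-\beta_j)$ over $j<k$ in $I$. Since
\[
W_{\{1,\dots,n\}}=\delta_IW_IW_{I^c}\prod_{j\in I,\,k\notin I}\sin\pi(\beta_k-\beta_j),
\]
the determinant is a non-zero multiple of $E_p(\widetilde r)$.
\end{proof}

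\subsection{Proof of Theorem \ref{thm:limit}}
Put $Q=E_{g+1}/(\iota E_g)$. Then $\cP_0=\{Q=1\}$ within $\{E_g\neq0\}$, and $Q(cr)=cQ(r)$. Similarly, $\cP(\lambda)$ is the locus where
\[
Q_\lambda:=-\frac{\theta(-\lambda)T^-}{\theta(\lambda)T^+}
\]
equals $1$. In Appendix \ref{app} we show that, whenever $\log|\kappa|=\cO(1/\e)$,
\begin{equation}\label{eq:Q}
Q_\lambda(\kappa r)=\kappa\,e^{i\pi s/\e}\bigl(Q(r)+o(1)\bigr)\qquad(\e\to0),
\end{equation}
uniformly for bounded $s$ and for $r$ in compact subsets of $\{E_g\ne0\}$.

(i) Apply \eqref{eq:Q} with $\kappa=\kappa_\e$ and $r=\kappa_\e^{-1}\rho(A(\cdot\,;y))$. This is allowed by \eqref{eq:kappa} and Lemmas \ref{lem:scale} and \ref{lem:nonzero}. The left side equals $1$ by Theorem \ref{thm:moduli}. Hence $\kappa_\e e^{i\pi s/\e}\to1/Q(\widetilde r)\in\C^*$, and
\[
\widehat\rho_\e(w)\to r(w):=Q(\widetilde r)^{-1}\,\widetilde r\in\cP_0
\]
locally uniformly. The maps $\widehat\rho_\e$ are holomorphic, so $r$ is too.

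(ii) Equation \eqref{eq:central} follows from Lemma \ref{lem:mellin}, after absorbing the factor $Q(\widetilde r)$ in the $\mu_l$ with $l$ even. The cases $l=0,1$ determine $r$ up to scaling, and $Q(r)=1$ fixes the scale.

(iii) At $\e=0$ the linear system for $b$ in \eqref{eq:qP} is $b_{j-1}+b_j=1$, which is non-singular as $n$ is odd. Expanding its solution gives $b_j=\frac12(1+\e^2t_j+\cO(\e^3))$, where
\[
t_{j-1}+t_j=\beta_j-w_j^2,\qquad t_{j+n}=t_j+\tfrac12 .
\]
So $\overline w_j=w_j+\e(t_j-t_{j-1})+\cO(\e^2)$, and $w_j'=t_j-t_{j-1}$ is the vector field \eqref{eq:chain}. Under one step $s\mapsto s+\e$, and $\rho\mapsto-\rho$ by Lemma \ref{lem:step}. Hence $\widehat\rho_\e(\overline w)=\widehat\rho_\e(w)$. The holomorphic maps $\widehat\rho_\e$ converge together with their derivatives. Dividing by $\e$ in a chart and letting $\e\to0$, we see that $r$ is a first integral of \eqref{eq:chain}.

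For injectivity, let $w$ and $\check w$ have the same $s$ and the same $r$, and mark the objects attached to $\check w$ by a check. By (ii), $\check v_l(\check u^{(k)})=\mu_l\mu_k'v_l(u^{(k)})$ for some non-zero constants. Let $U$ be the matrix with columns $u^{(k)}$, and put
\[
Z(\tau)=\check U(\tau)\diag(\mu'_k)^{-1}U(\tau)^{-1}.
\]
By \eqref{eq:frob}, $Z$ is entire and $Z(0)$ is diagonal. Also $\check{\mathbf v}_lZ=\mu_l\mathbf v_l$ for all $l$.

We use $n$ consecutive such relations on the closure of $\Sigma_{l_0}$. The exponential and power factors in Lemma \ref{lem:rows} are the same for both systems, so they cancel. Therefore $Z$ tends at infinity, in this sector, to a matrix with eigenvectors $\mathbf a_\zeta$. These sectors cover all directions, so $Z$ is constant. It is both diagonal and circulant, hence scalar. The two systems \eqref{eq:NY} thus coincide. As $n$ is odd, the sums $w_{j-1}+w_j$ determine $w$, so $\check w=w$. \qed

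\subsection{Proof of Theorem \ref{thm:conv}}
Put $s_m=s_0+m\e$ and $r_\e=e^{i\pi s_0/\e}\rho_\e$. Then $r_\e=e^{i\pi s_m/\e}(-1)^m\rho_\e$, and $(-1)^m\rho_\e\in\cP(q^m\lambda_0)$. By Proposition \ref{pro:inv} and Theorem \ref{thm:moduli}, a vector $w'$ with $s(w')=s_m$ satisfies
\begin{equation}\label{eq:iff}
\widehat\rho_\e(w')=r_\e\quad\Longleftrightarrow\quad m\text{ is non-singular and }A^{(m)}=A(\cdot\,;e^{-\e w'}).
\end{equation}

Clearly (b) implies (c). In (c), the leading coefficient of $A^{(m_\e)}$ shows that $s(w^\e)=s_{m_\e}$ for small $\e$. Then $r_\e=\widehat\rho_\e(w^\e)\to r(w(s_*))=r$ by Theorem \ref{thm:limit}. So (c) implies (a).

Assume (a). By compactness it is enough to consider a sequence $\e\to0$, with integers $m=m_\e$ such that $s_m\to s_*\in K$. We must find $w^\e\to w(s_*)$ with $s(w^\e)=s_m$ and $\widehat\rho_\e(w^\e)=r_\e$.

Since $Q(cr)=cQ(r)$, we have $dQ\ne0$ at $r$. Complete $Q$ to local coordinates $(Q,\varpi)$ near $r$, with $\varpi$ taking values in $\C^{n-1}$. By \eqref{eq:Q}, the functions $Q^\e(r')=Q_{q^m\lambda_0}(e^{-i\pi s_m/\e}r')$ converge to $Q$ near $r$. Hence $(Q^\e,\varpi)$ is injective on a fixed neighbourhood of $r$ for small $\e$.

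Near $w(s_*)$, the maps $w'\mapsto(s(w'),\varpi(\widehat\rho_\e(w')))$ converge to the map $w'\mapsto(s(w'),\varpi(r(w')))$. By Theorem \ref{thm:limit}\,(iii), the limit is an injective holomorphic map between open subsets of $\C^n$, so its differential is invertible. By the inverse function theorem, there are $w^\e\to w(s_*)$ with $s(w^\e)=s_m$ and $\varpi(\widehat\rho_\e(w^\e))=\varpi(r_\e)$. Both $\widehat\rho_\e(w^\e)$ and $r_\e$ tend to $r$ and satisfy $Q^\e=1$. So they are equal for small $\e$, and (b) follows from \eqref{eq:iff}. \qed

\section{Conclusion}\label{s:con}
We have obtained the Riemann-Hilbert correspondence and the exact monodromy manifold for the $q\Pfour$ hierarchy in every even order. We have also shown that its monodromy map converges to that of the Noumi-Yamada system. For $n=3$, this settles the question on the continuum limit raised in \cite{JR}, for non-resonant parameters and real $q\to1$.

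Our arguments do not cover even $n$, where $A(0)$ is scalar, or resonant parameters. We have proved that $r$ embeds each hyperplane $s=\mathrm{const}$ as an open subset of $\cP_0$. We have not proved, and have not needed, that every point of $\cP_0$ is attained for some $s$.

\appendix
\section{Theta function asymptotics}\label{app}
We prove \eqref{eq:Q}. For $q=e^{-\e^2/2}$, the triple product identity and Poisson summation give
\[
\theta(-q^{1/2}e^u)=c(\e)\sum_{l\in\Z}\exp\bigl((u+2\pi il)^2/\e^2\bigr),
\]
where $c(\e)\ne0$ does not depend on $u$.

Fix $b\notin\Z$. For the argument $-q^b$ we have $u=-\e^2(b-\frac12)/2$, and the sum tends to $1$. For the argument $q^b$ we add $i\pi$ to this value of $u$, and the terms $l=0,-1$ dominate. Their sum is $2e^{-\pi^2/\e^2}\sin\pi b\,(1+o(1))$. For the arguments $\pm\lambda$ we have $u=\pm i\pi/2-\e s/2+\e^2/4$, and the term $l=0$ dominates. Hence
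\[
\frac{\theta(-q^b)}{\theta(q^b)}=\frac{e^{\pi^2/\e^2}}{2\sin\pi b}\,(1+o(1)),\qquad-\frac{\theta(-\lambda)}{\theta(\lambda)}=ie^{i\pi s/\e}(1+o(1)),
\]
uniformly for bounded $s$. Since $x_j/x_k=q^{\beta_k-\beta_j}$, it follows that
\[
T_p(\kappa r)=(-1)^{p(p-1)/2}\kappa^p\bigl(\tfrac12e^{\pi^2/\e^2}\bigr)^{p(n-p)}\bigl(E_p(r)+o(1)\bigr),
\]
uniformly when the homogeneous coordinates of each $r_k$ form a unit vector. The exponent $p(n-p)$ is largest exactly for $p=g$ and $p=g+1$. As $\log|\kappa|=\cO(1/\e)$, all other values of $p$ make exponentially small relative contributions. Therefore
\[
\frac{T^-(\kappa r)}{T^+(\kappa r)}=(-1)^g\kappa\Bigl(\frac{E_{g+1}(r)}{E_g(r)}+o(1)\Bigr)
\]
on compact subsets of $\{E_g\ne0\}$. Since $i(-1)^g=1/\iota$, this gives \eqref{eq:Q}.

\end{document}
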